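\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\lmax}{\lambda_{\max}}

\title{The inertia bound can be almost $n$ times the ratio bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The ratio bound and the inertia bound are the two basic spectral upper bounds on the independence number of a graph. Kwan and Wigderson showed that, even with the best possible weights, the inertia bound of an $n$-vertex graph can exceed the ratio bound by a factor of order $n^{1/4}$. We show that the factor can be $n^{1-o(1)}$, which is the largest conceivable exponent. In fact, for every $\varepsilon>0$ there are graphs whose inertia bound is at least $n^{1-\varepsilon}$, while the weighted ratio bound, and hence the Lov\'asz number, is at most $2^{O((\log\log n)^2/\varepsilon)}$.

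The lower bound persists when the edge weights are matrices of any size. Consequently, the Lov\'asz number can be smaller by a factor of $n^{1-o(1)}$ than the real and complex Haemers bounds, and than the orthogonal rank and quantum chromatic number of the complement. This strengthens Feige's theorem on the gap between the Lov\'asz number and the chromatic number, apart from the lower-order term. The graphs are built from randomness extractors that are secure against quantum side information.
\end{abstract}

\section{Introduction}

Eigenvalues give some of the most useful upper bounds on the independence number $\alpha(G)$ of a graph. Two such bounds are classical, and both depend on a choice of weights. A \emph{weighted adjacency matrix} of an $n$-vertex graph $G$ is a Hermitian matrix $A$, indexed by the vertices, with $A_{uv}=0$ unless $uv$ is an edge. If $A\neq0$ has non-negative entries and equal row sums, and its extreme eigenvalues are $\lmin$ and $\lmax$, then Hoffman's \emph{ratio bound} states that
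\[
 \alpha(G)\le r(A):=\frac{-\lmin}{\lmax-\lmin}\,n .
\]
Cvetkovi\'c's \emph{inertia bound} states that every weighted adjacency matrix satisfies
\[
 \alpha(G)\le n_{\ge0}(A),
\]
where $n_{\ge0}(A)$ counts the non-negative eigenvalues of $A$. We write $n_{\ge0}(G)$ for the minimum of $n_{\ge 0}(A)$ over all choices of $A$.

The ratio bound is well understood through semidefinite programming. In particular,
\[
 \alpha(G)\le\alpha_q(G)\le\vartheta(G)\le r(A),
\]
where $\vartheta$ is the Lov\'asz number \cite{Lov} and $\alpha_q$ is the quantum independence number \cite{MR}. Lower bounds on $n_{\ge0}(G)$ are much harder to come by, and the first graph with $n_{\ge0}(G)>\alpha(G)$ was found only in 2016, by Sinkovic \cite{Sin}. This left open the possibility that the inertia bound is always the better of the two. Kwan and Wigderson \cite{KW} ruled this out.

\begin{theorem}[\cite{KW}]\label{thm:KW}
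For infinitely many $n$, there is a regular $n$-vertex graph $G$ whose adjacency matrix has ratio bound at most $4n^{3/4}$, but $n_{\ge0}(G)\ge n/4$.
\end{theorem}

Since then, the gap between the inertia bound and the independence number has been studied in detail. Tang, Zhang and Elphick \cite{TZE} showed that $n_{\ge0}(G)/\alpha(G)$ can be $n^{1-o(1)}$, and that $n_{\ge0}(G)$ is unbounded on graphs with $\alpha(G)=2$. They also showed, improving on Ihringer \cite{Ihr}, that $\vartheta(G)$ can be much larger than $n_{\ge0}(G)$. Less is known about the comparison made in Theorem~\ref{thm:KW}.

\begin{question}\label{qu:main}
By how large a factor can the inertia bound of an $n$-vertex graph exceed its ratio bound or its Lov\'asz number?
\end{question}

The factor is trivially at most $n$. The largest value of $n_{\ge0}(G)/\vartheta(G)$ that we know of in the literature is of order $\sqrt n/\log n$. It is attained by the random graph $\mathbb G(n,\frac12)$, whose Lov\'asz number is $\Theta(\sqrt n)$ \cite{Juh} and whose inertia bound is $\Theta(n/\log n)$ by a recent theorem of Chen and Zhang \cite{CZ}. Our main result shows that the trivial upper bound has the correct exponent. All logarithms are to base $2$.

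\begin{theorem}\label{thm:intro}
Let $n$ be a sufficiently large power of $2$.
\begin{enumerate}
\item[(i)] There is an $n$-vertex graph $G$ with a weighted adjacency matrix $A_0$ such that
\[
 \vartheta(G)\le r(A_0)\le 2^{O(\sqrt{\log n}\,\log\log n)}
 \qquad\text{and}\qquad
 n_{\ge0}(G)\ge \frac{n}{2^{O(\sqrt{\log n}\,\log\log n)}} .
\]
\item[(ii)] Fix $0<\varepsilon<1$. If $n$ is large in terms of $\varepsilon$, there is an $n$-vertex graph $G$ with a weighted adjacency matrix $A_0$ such that
\[
 \vartheta(G)\le r(A_0)\le 2^{O((\log\log n)^2/\varepsilon)}
 \qquad\text{and}\qquad
 n_{\ge0}(G)\ge n^{1-\varepsilon}.
\]
\end{enumerate}
\end{theorem}

In particular, the inertia bound can exceed the quantum independence number by a factor of $n^{1-o(1)}$, and it is not bounded by any polynomial in the Lov\'asz number.

We prove more than this: the inertia bound is not rescued even if the weights are allowed to be matrices. A \emph{$D$-block weighted adjacency matrix} of $G$ is a Hermitian $nD\times nD$ matrix, divided into $D\times D$ blocks $A_{uv}$, with $A_{uv}=0$ unless $uv$ is an edge. Any such matrix gives the bound $\alpha(G)\le n_{\ge0}(A)/D$.

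\begin{theorem}\label{thm:main}
Let $d$ be sufficiently large, let $n=2^d$, and let $m$ be an integer with $16\sqrt d\log d\le m\le d$. There is a Cayley graph $G$ of $\F_2^d$ with the following properties.
\begin{enumerate}
\item[(i)] Some weighted adjacency matrix $A_0$ of $G$, with non-negative integer entries and equal row sums, has $r(A_0)\le 2^{80d(\log d)^2/m}$.
\item[(ii)] For every $D\ge1$, every $D$-block weighted adjacency matrix $A$ of $G$ has $n_{\ge0}(A)\ge 2^{-5m}nD$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:intro} follows by taking $D=1$, with $m=\lceil16\sqrt d\log d\rceil$ or $m=\lfloor\varepsilon d/5\rfloor$.

The inertia bound with matrix weights lies below many other graph parameters. Say that a complex block matrix $M$ \emph{fits} $G$ if $M_{uu}=I_D$ for all $u$, and $M_{uv}=0$ for all distinct non-adjacent $u,v$. The minimum of $\rank M$ for $D=1$ is the complex \emph{Haemers bound}, or \emph{minrank} \cite{Hae}. The infimum of $(\rank M)/D$ over all $D$ is the \emph{fractional Haemers bound} (see \cite{BC}). If $M$ is also required to be positive semidefinite, these two quantities become the \emph{orthogonal rank} and the \emph{projective rank} of $\overline G$. The projective rank is a lower bound on the \emph{quantum chromatic number} \cite{MR}.

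\begin{corollary}\label{cor:rank}
For the graph $G$ in Theorem~\ref{thm:main}, each of the following is at least $2^{-5m}n$: the Haemers bound and fractional Haemers bound of $G$ over $\mathbb R$ or $\mathbb C$, and the orthogonal rank, projective rank and quantum chromatic number of $\overline G$. Thus all of these can be $n^{1-o(1)}$ while $\vartheta(G)=n^{o(1)}$.
\end{corollary}

All of these parameters are at most the chromatic number $\chi(\overline G)$. So Corollary~\ref{cor:rank} strengthens Feige's theorem \cite{Fei} that $\chi(\overline G)/\vartheta(G)$ can be $n/2^{O(\sqrt{\log n})}$, at the cost of a factor of $\log\log n$ in the exponent. Large gaps between $\vartheta$ and minrank over prime fields were obtained by Haviv \cite{Hav}; see also Linz \cite{Linz}. Those arguments use the polynomial method modulo a prime, and give no lower bound on $n_{\ge0}(G)$.

Before turning to the details, we outline the proof. Take linear maps $\pi_1,\dots,\pi_t\colon\F_2^d\to\F_2^m$ and random vectors $e_1,\dots,e_t\in\F_2^m$. Two vertices $u,v\in\F_2^d$ are declared non-adjacent when $\pi_s(u+v)=e_s$ for some $s$. Whatever the maps are, an inclusion--exclusion argument gives weights with ratio bound $t^{O(d/m)}$ (Lemma~\ref{lem:ratio}). We therefore want few maps, and we are otherwise free to choose them.

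Now suppose that $A$ has only $k$ non-negative eigenvalues. Since $\tr A=0$, its $k$ largest singular values account for at least half of its trace norm. After rescaling $A$ (Lemma~\ref{lem:scaling}), we regard the corresponding eigenvectors as a $k$-dimensional quantum encoding of a random vertex $u$. If the maps form a quantum-proof extractor (Lemma~\ref{lem:extractor}), then for some $s$ this encoding reveals little about $\pi_s(u)$. It follows that the best rank-$k$ approximation of $A$ has a large amount of trace norm in blocks where $A$ itself is zero. This must be cancelled by the next $2^mk$ singular values, so the sum of the singular values grows by a factor of $3/2$ (Lemma~\ref{lem:growth}). Two such steps exceed the whole trace norm, which is a contradiction.

Section~\ref{sec:prelim} contains the tools that we need, Section~\ref{sec:proof} contains the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:rank}, and Section~\ref{sec:conclusion} discusses what remains open.

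\section{Preliminaries}\label{sec:prelim}

We write $[t]=\{1,\dots,t\}$. For a matrix $X$, we write $\norm X_p$ for the $\ell^p$ norm of its singular values, so that $\norm X_1$ is the trace norm and $\norm X_2$ is the Frobenius norm. For Hermitian $B$ we write $|B|=(B^2)^{1/2}$. The notation $X\preceq Y$ means that $Y-X$ is positive semidefinite.

\subsection{Matrix inequalities}

We use three standard facts; see \cite{Bha,HJ}.
\begin{itemize}
\item \emph{Sylvester's law of inertia}: $n_{\ge0}(Z^*AZ)=n_{\ge0}(A)$ for invertible $Z$.
\item \emph{H\"older's inequality}: $\norm{XYZ}_1\le\norm X_4\norm Y_2\norm Z_4$.
\item A case of \emph{von Neumann's trace inequality}: if $Y$ has operator norm at most $1$ and rank at most $h$, then $|\tr(Y^*R)|$ is at most the sum of the $h$ largest singular values of $R$.
\end{itemize}
We also need a well-known consequence of the Powers--St\o rmer inequality \cite{PS}, which states that $\norm{\alpha^{1/2}-\beta^{1/2}}_2^2\le\norm{\alpha-\beta}_1$ for positive semidefinite matrices $\alpha,\beta$.

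\begin{lemma}\label{lem:PS}
Let $U,W$ be matrices with the same number of rows, and let $\alpha=UU^*$ and $\beta=WW^*$. Then
\[
 \norm{U^*W}_1\ge\tfrac12\bigl(\tr\alpha+\tr\beta-\norm{\alpha-\beta}_1\bigr).
\]
\end{lemma}
\begin{proof}
The matrices $U^*W$ and $\alpha^{1/2}\beta^{1/2}$ have the same non-zero singular values. Hence
\[
 \norm{U^*W}_1\ge\tr(\alpha^{1/2}\beta^{1/2})
 =\tfrac12\bigl(\tr\alpha+\tr\beta-\norm{\alpha^{1/2}-\beta^{1/2}}_2^2\bigr),
\]
and the Powers--St\o rmer inequality completes the proof.
\end{proof}

\subsection{Matrix scaling}

The idea of normalizing a weighted adjacency matrix by a diagonal congruence is due to Kwan and Wigderson \cite{KW}. Chen and Zhang \cite{CZ} used a normalization that balances the diagonal of the positive part of the matrix. The next lemma is a block version in the same spirit.

\begin{lemma}\label{lem:scaling}
Let $A$ be an invertible Hermitian $nD\times nD$ matrix, divided into $D\times D$ blocks. There is an invertible block-diagonal matrix $Z$ such that $B=Z^*AZ$ satisfies $\norm B_1\ge nD/2$ and $|B|_{uu}\preceq I$ for every $u$.
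\end{lemma}
\begin{proof}
For invertible block-diagonal $Z$, let $\Phi(Z)=\norm{Z^*AZ}_1-\ln|\det Z|^2$. If $Z^*AZ$ has eigenvalues $\mu_i$, then
\[
 \Phi(Z)=\sum_i\bigl(|\mu_i|-\ln|\mu_i|\bigr)+\ln|\det A|,
\]
so $\Phi$ is bounded below. Choose $Z_0$ with $\Phi(Z_0)\le\inf\Phi+\frac14$, and choose $\delta>0$ with $\delta\norm{Z_0}_2^2\le\frac14$.

The function $\Phi(Z)+\delta\norm Z_2^2$ is at least $\sum_i(\delta x_i^2-\ln x_i^2)$, where the $x_i$ are the singular values of $Z$. So its sublevel sets are compact, and it has a minimizer $Z$. Comparing $Z$ with $Z_0$ shows that $\delta\norm Z_2^2\le\frac12$.

Let $B=Z^*AZ$. As $B$ is invertible, the trace norm on Hermitian matrices is differentiable at $B$, with derivative $\tr(\sgn(B)H)$ in the direction $H$. Replace $Z$ by $Z(I+xE)$, where $E$ is Hermitian and block-diagonal, and differentiate at $x=0$. The derivative of $B$ is $EB+BE$, so minimality gives
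\[
 2\tr(E|B|)-2\tr E+2\delta\tr(EZ^*Z)=0 .
\]
Since $E$ is arbitrary, $|B|_{uu}+\delta(Z^*Z)_{uu}=I$ for every $u$. Thus $|B|_{uu}\preceq I$, and taking traces gives $\norm B_1=nD-\delta\norm Z_2^2\ge nD/2$.
\end{proof}

\subsection{Extractors}

The next lemma says that Trevisan's extractor \cite{Tre}, with the weak designs of Raz, Reingold and Vadhan \cite{RRV}, is secure against quantum side information. This is due to De, Portmann, Vidick and Renner \cite{DPVR}, building on the one-bit case of K\"onig and Terhal \cite{KT}, and we claim no novelty for it. We need linear maps and a particular normalization, so we include a direct proof.

\begin{lemma}\label{lem:extractor}
Let $d$ be sufficiently large and let $1\le m\le d$. For some $t\le2^{36(\log d)^2}$, there are linear maps $\pi_1,\dots,\pi_t\colon\F_2^d\to\F_2^m$ with the following property. Let $k\ge1$, let $(\rho_u)_{u\in\F_2^d}$ be $k\times k$ matrices with $0\preceq\rho_u\preceq I$, and let $\rho=\sum_u\rho_u$. If $\tr\rho\ge8m^22^{3m}k$, then there is an $s\in[t]$ with
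\[
 \sum_{z\in\F_2^m}\Bigl\lVert\sum_{u\in\pi_s^{-1}(z)}\rho_u-2^{-m}\rho\Bigr\rVert_1\le\frac{\tr\rho}2 .
\]
\end{lemma}
\begin{proof}
Let $\ell=\lfloor6\log d\rfloor$ and $\eta=1/(8m^2)$. Since $2^\ell\eta^2/2\ge d+1$, Hoeffding's inequality and a union bound show that there are vectors $w_y\in\F_2^d$, for $y\in\{0,1\}^\ell$, with
\begin{equation}\label{eq:bias}
 \bigl|\E_y(-1)^{w_y\cdot x}\bigr|\le\eta\qquad\text{for all }x\in\F_2^d\setminus\{0\}.
\end{equation}
Next we choose sets $S_1,\dots,S_m\subseteq[\ell]\times[\ell]$ one at a time, each being the graph of a function $[\ell]\to[\ell]$. If $S_h$ is fixed and $S_i$ is random, then $\E\,2^{|S_h\cap S_i|}=(1+1/\ell)^\ell\le3$. So we can ensure that
\begin{equation}\label{eq:design}
 \sum_{h<i}2^{|S_h\cap S_i|}\le3m\qquad\text{for all }i\in[m].
\end{equation}
We index the maps by the $t=2^{\ell^2}$ arrays $s\in\{0,1\}^{[\ell]\times[\ell]}$. Viewing each restriction $s|_{S_i}$ as an element of $\{0,1\}^\ell$, define
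\[
 \pi_s(u)=\bigl(w_{s|_{S_1}}\cdot u,\ \dots,\ w_{s|_{S_m}}\cdot u\bigr).
\]

Let $(\rho_u)$ be as in the statement, and write $T=\tr\rho$. We first consider a single output bit. For $Q\subseteq\F_2^d$, let
\[
 \omega=\sum_{u\in Q}\rho_u,\qquad T_Q=\tr\omega,\qquad
 E_{Q,y}=\sum_{u\in Q}(-1)^{w_y\cdot u}\rho_u .
\]
We claim that
\begin{equation}\label{eq:onebit}
 \E_y\norm{E_{Q,y}}_1\le\sqrt{T_Q(k+\eta T_Q)}.
\end{equation}
Every $\rho_u$ with $u\in Q$ is supported on the range of $\omega$, and we take inverses on this range. By H\"older's inequality,
\[
 \norm{E_{Q,y}}_1^2\le T_Q\norm{\omega^{-1/4}E_{Q,y}\,\omega^{-1/4}}_2^2
 =T_Q\sum_{u,v\in Q}(-1)^{w_y\cdot(u+v)}p_{uv},
\]
where $p_{uv}=\tr(\omega^{-1/2}\rho_u\omega^{-1/2}\rho_v)\ge0$. The $p_{uv}$ sum to $T_Q$. Since $\rho_u\preceq I$, we also have
\[
 \sum_{u\in Q} p_{uu}\le\sum_{u\in Q}\tr(\omega^{-1/2}\rho_u\omega^{-1/2})=\rank\omega\le k .
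\]
Averaging over $y$ and using \eqref{eq:bias} proves \eqref{eq:onebit}.

We now reveal the output bits one at a time. For $a\in\F_2^i$, let $\rho^s_a$ be the sum of $\rho_u$ over all $u$ such that $\pi_s(u)$ begins with $a$. Let $\delta_i(s)=\sum_{a\in\F_2^i}\norm{\rho^s_a-2^{-i}\rho}_1$, so that $\delta_0(s)=0$. For $a\in\F_2^{i-1}$ and $b\in\F_2$, we have $\rho^s_{ab}=\frac12\rho^s_a\pm\frac12(\rho^s_{a0}-\rho^s_{a1})$. Hence
\begin{equation}\label{eq:hybrid}
 \delta_i(s)\le\delta_{i-1}(s)+\sum_{a\in\F_2^{i-1}}\norm{\rho^s_{a0}-\rho^s_{a1}}_1 .
\end{equation}
Fix the entries of $s$ outside $S_i$, and let $y=s|_{S_i}$ be uniformly random. By \eqref{eq:design}, as $y$ varies, the vectors $w_{s|_{S_h}}$ with $h<i$ take at most $3m$ values in total. Partition $\F_2^d$ according to the inner products with these values. This gives at most $2^{3m}$ parts $Q$, and the partition does not depend on $y$. The first $i-1$ coordinates of $\pi_s$ are constant on each part, so the sum in \eqref{eq:hybrid} is at most $\sum_Q\norm{E_{Q,y}}_1$. By \eqref{eq:onebit} and Cauchy--Schwarz, its expectation is at most
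\[
 \sum_Q\sqrt{T_Q(k+\eta T_Q)}\le\sqrt{T(2^{3m}k+\eta T)}\le T\sqrt{2\eta}=\frac T{2m}.
\]
Averaging over the remaining entries of $s$ and summing over $i$ gives $\E_s\,\delta_m(s)\le T/2$, as required.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Throughout this section, $n=2^d$. Given linear maps $\pi_1,\dots,\pi_t\colon\F_2^d\to\F_2^m$ and non-zero vectors $e_1,\dots,e_t\in\F_2^m$, let $G(\pi,e)$ be the graph on $\F_2^d$ in which distinct vertices $u,v$ are adjacent unless $\pi_s(u+v)=e_s$ for some $s$. This is a Cayley graph. We begin by showing that its ratio bound is small for a suitable choice of the vectors $e_s$. Nothing is assumed here about the maps except that they are linear and that there are few of them.

\begin{lemma}\label{lem:ratio}
Let $1\le m\le d$, let $q=\lfloor2d/m\rfloor$, and suppose that $(2t+1)^{q+1}\le2^{m/2}$. For any linear maps $\pi_1,\dots,\pi_t\colon\F_2^d\to\F_2^m$, there are non-zero vectors $e_1,\dots,e_t\in\F_2^m$ such that $G(\pi,e)$ has a non-zero weighted adjacency matrix $A_0$, with non-negative integer entries and equal row sums, satisfying $r(A_0)\le(2t+1)^q$.
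\end{lemma}
\begin{proof}
Choose $e_1,\dots,e_t\in\F_2^m$ independently and uniformly at random. Let $K_s=\ker\pi_s$ and $L_s=\pi_s^{-1}(e_s)$. For $C\subseteq[t]$, let $K_C=\bigcap_{s\in C}K_s$ and $L_C=\bigcap_{s\in C}L_s$, where an empty intersection is $\F_2^d$. Then $L_C$ is either empty or a coset of $K_C$. Note that the subspaces $K_C$ are not random. We claim that with positive probability every $e_s$ is non-zero and
\begin{equation}\label{eq:drop}
 K_J\cap L_C\ne\emptyset\quad\Longrightarrow\quad\dim K_{J\cup C}\le\dim K_J-\frac{m|C|}2
\end{equation}
for all $J,C\subseteq[t]$ with $|J|\le q$ and $C\neq\emptyset$.

Indeed, $K_J\cap L_C$ is non-empty exactly when $(e_s)_{s\in C}$ lies in the image of $K_J$ under the linear map $(\pi_s)_{s\in C}$. This image has dimension $\dim K_J-\dim K_{J\cup C}$. So if the inequality in \eqref{eq:drop} is false for a pair $(J,C)$, then $K_J\cap L_C$ is non-empty with probability at most $2^{-m|C|/2}$. Since $t2^{-m/2}\le\frac12$ and $q\ge 2$, the total failure probability is at most
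\[
 t2^{-m}+(t+1)^q\sum_{c\ge1}t^c2^{-mc/2}\le\bigl(1+2t(t+1)^q\bigr)2^{-m/2}<(2t+1)^{q+1}2^{-m/2}\le1 .
\]
This proves the claim. Fix such a choice of $e_1,\dots,e_t$.

Call a sequence $\gamma=(C_1,\dots,C_h)$ of non-empty subsets of $[t]$ a \emph{chain} if
\[
 K_{C_1\cup\dots\cup C_{i-1}}\cap L_{C_i}\ne\emptyset\qquad\text{for every }i\in[h],
\]
and write $K_\gamma=K_{C_1\cup\dots\cup C_h}$. The empty sequence is a chain, with $K_\gamma=\F_2^d$.

We show by induction on $h$ that $K_\gamma$ has codimension at least $\frac m2\sum_i|C_i|$. If this holds for a chain $\gamma$, then $\sum_i|C_i|\le q$, because the codimension is at most $d$. So \eqref{eq:drop} applies with $J=C_1\cup\dots\cup C_h$, and gives the statement for every chain that extends $\gamma$ by one set. In particular, every chain has $\sum_i|C_i|\le q$. There are at most $(2t)^a$ sequences with $\sum_i|C_i|=a$, so the number $\kappa$ of chains satisfies
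\[
 \kappa\le\sum_{a=0}^q(2t)^a\le(2t+1)^q<n .
\]

Define a function $f$ on $\F_2^d$ by
\[
 f=\Bigl(\sum_{\gamma}\one_{K_\gamma}\Bigr)\prod_{s=1}^t\bigl(1-\one_{L_s}\bigr)
 =\sum_{\gamma}\ \sum_{C\subseteq[t]}(-1)^{|C|}\,\one_{K_\gamma\cap L_C},
\]
where $\gamma$ ranges over all chains. The first expression shows that $f$ takes non-negative integer values, that it vanishes on every $L_s$, and that $f(0)=\kappa$.

In the second expression, the terms with $C=\emptyset$ are the functions $\one_{K_\gamma}$. A term with $C\ne\emptyset$ is non-zero exactly when appending $C$ to $\gamma$ produces a chain $\gamma'$, and then $K_\gamma\cap L_C$ is a coset of $K_{\gamma'}$. Each non-empty chain $\gamma'$ arises exactly once in this way. Therefore
\[
 f=1+\sum_{\gamma\text{ non-empty}}\bigl(\one_{K_\gamma}\pm\one_{x_\gamma+K_\gamma}\bigr)
\]
for some signs and some vectors $x_\gamma$. Write $\hat f(\xi)=\sum_xf(x)(-1)^{\xi\cdot x}$. The Fourier transform of $\one_K\pm\one_{x+K}$ at $\xi$ is $(1\pm(-1)^{\xi\cdot x})|K|$ if $\xi\in K^\perp$, and is zero otherwise. In either case it is non-negative. Hence $\hat f(\xi)\ge0$ for all $\xi$, and $\hat f(0)\ge n$.

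Let $A_0$ have zero diagonal and entries $(A_0)_{uv}=f(u+v)$ for $u\ne v$. This is a weighted adjacency matrix of $G(\pi,e)$ with non-negative integer entries and equal row sums. Its eigenvalues are the numbers $\hat f(\xi)-\kappa$. Thus $\lmax=\hat f(0)-\kappa>0$ and $-\kappa\le\lmin<0$, and so
\[
 r(A_0)=\frac{|\lmin|}{\lmax+|\lmin|}\,n\le\frac{\kappa}{\lmax+\kappa}\,n=\frac{\kappa n}{\hat f(0)}\le\kappa.\qedhere
\]
\end{proof}

The second step uses the extractor property and holds for every choice of the vectors $e_s$. It shows that the singular values of a suitably scaled matrix supported on $G(\pi,e)$ cannot decay quickly. The matrix $Y$ in the proof plays the same role as a dual certificate in matrix completion \cite{CR}.

\begin{lemma}\label{lem:growth}
Let $\pi_1,\dots,\pi_t$ be as in Lemma~\ref{lem:extractor}, and let $e_1,\dots,e_t\in\F_2^m$ be non-zero. Let $B$ be a $D$-block weighted adjacency matrix of $G(\pi,e)$ with $|B|_{uu}\preceq I$ for all $u$. Let $\sigma_1\ge\sigma_2\ge\cdots$ be its singular values, padded with zeros, and let $T_k=\sigma_1+\dots+\sigma_k$. If $k\ge1$ and $T_k\ge8m^22^{3m}k$, then
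\[
 T_{(2^m+1)k}\ge\tfrac32\,T_k .
\]
\end{lemma}
\begin{proof}
Note that $k\le T_k\le\tr|B|\le nD$. Write $B=\sum_i\varepsilon_i\sigma_i\phi_i\phi_i^*$, where the vectors $\phi_i$ are orthonormal and $\varepsilon_i=\pm1$. Let $P$ be the sum of the first $k$ terms, and let $R=B-P$. Then $P=X^*\Sigma X$, where $X$ is the $k\times nD$ matrix with rows $\sqrt{\sigma_i}\,\phi_i^*$ and $\Sigma=\operatorname{diag}(\varepsilon_1,\dots,\varepsilon_k)$.

Let $X_u$ be the $k\times D$ block of $X$ belonging to the vertex $u$, and let $\rho_u=X_uX_u^*$. Since $X^*X\preceq|B|$, we have $X_u^*X_u\preceq I$, and hence $0\preceq\rho_u\preceq I$. Moreover,
\[
 \rho=\sum_u\rho_u=XX^*=\operatorname{diag}(\sigma_1,\dots,\sigma_k),
\]
so $\tr\rho=T_k$ and $\Sigma\rho\Sigma=\rho$.

Let $s$ be given by Lemma~\ref{lem:extractor}. For $z\in\F_2^m$, let $V_z=\pi_s^{-1}(z)$, let $X^{(z)}$ consist of the blocks $X_u$ with $u\in V_z$, and let
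\[
 \rho^{(z)}=X^{(z)}X^{(z)*}=\sum_{u\in V_z}\rho_u,\qquad
 \Delta_z=\norm{\rho^{(z)}-2^{-m}\rho}_1 .
\]
Thus $\sum_z\Delta_z\le T_k/2$. Write $z'=z+e_s$, and let $P_z=X^{(z)*}\Sigma X^{(z')}$ be the submatrix of $P$ with rows from $V_z$ and columns from $V_{z'}$. As $\Sigma$ is unitary and $\Sigma\rho\Sigma=\rho$, we have $\norm{\rho^{(z)}-\Sigma\rho^{(z')}\Sigma}_1\le\Delta_z+\Delta_{z'}$. Applying Lemma~\ref{lem:PS} with $U=X^{(z)}$ and $W=\Sigma X^{(z')}$, and summing over $z$, gives
\begin{equation}\label{eq:blocks}
 \sum_z\norm{P_z}_1\ge\frac12\sum_z\bigl(\tr\rho^{(z)}+\tr\rho^{(z')}-\Delta_z-\Delta_{z'}\bigr)=T_k-\sum_z\Delta_z\ge\frac{T_k}2 .
\end{equation}

Each $P_z$ has rank at most $k$. By the singular value decomposition, there is a matrix $Y_z$ of the same shape, with operator norm at most $1$ and rank at most $k$, such that $\tr(Y_z^*P_z)=\norm{P_z}_1$. Let $Y$ be the $nD\times nD$ matrix that has $Y_z$ in position $V_z\times V_{z'}$ for each $z$, and is zero elsewhere. The map $z\mapsto z'$ is a bijection, so $Y$ has operator norm at most $1$ and rank at most $2^mk$.

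By the definition of $G(\pi,e)$, there are no edges between $V_z$ and $V_{z'}$. Hence $\tr(Y^*B)=0$. Combining this with \eqref{eq:blocks} and von Neumann's trace inequality, we find that
\[
 \frac{T_k}2\le\tr(Y^*P)=-\tr(Y^*R)\le\sigma_{k+1}+\dots+\sigma_{k+2^mk}=T_{(2^m+1)k}-T_k.\qedhere
\]
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\pi_1,\dots,\pi_t$ be given by Lemma~\ref{lem:extractor}, so that $\log(2t+1)\le40(\log d)^2$. With $q=\lfloor2d/m\rfloor$, we have $q+1\le3d/m$. Since $m\ge16\sqrt d\log d$,
\[
 (q+1)\log(2t+1)\le\frac{120d(\log d)^2}m\le\frac m2 .
\]
So Lemma~\ref{lem:ratio} applies. It gives a graph $G=G(\pi,e)$ and a matrix $A_0$ with $r(A_0)\le(2t+1)^q\le2^{80d(\log d)^2/m}$, which proves (i).

For (ii), let $A$ be a $D$-block weighted adjacency matrix of $G$. As $A_0\ne0$, the graph $G$ has an edge, and the translates of this edge form a perfect matching. Let $M$ be the adjacency matrix of this matching. For all sufficiently small $x>0$, the matrix $A+xM\otimes I_D$ is invertible and has at least as many negative eigenvalues as $A$. We may therefore assume that $A$ is invertible.

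Let $B=Z^*AZ$ be given by Lemma~\ref{lem:scaling}. Since $Z$ is block-diagonal, $B$ is also a $D$-block weighted adjacency matrix of $G$. By Sylvester's law of inertia, it has exactly $k=n_{\ge0}(A)$ positive eigenvalues. As $\tr B=0$, these sum to $\norm B_1/2$. So $k\ge1$ and, in the notation of Lemma~\ref{lem:growth},
\[
 T_k\ge\frac{\norm B_1}2\ge\frac{nD}4 .
\]
Suppose for contradiction that $k<2^{-5m}nD$, and let $k'=(2^m+1)k$. Since $m$ is large,
\[
 8m^22^{3m}k\le8m^22^{3m}k'\le16m^22^{-m}nD\le\frac{nD}4\le T_k\le T_{k'} .
\]
Thus Lemma~\ref{lem:growth} applies to both $k$ and $k'$, and gives
\[
 \norm B_1\ge T_{(2^m+1)k'}\ge\frac32\,T_{k'}\ge\frac94\,T_k\ge\frac98\norm B_1 .
\]
This is impossible, since $B\neq0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rank}]
Let $M$ be a matrix with $D\times D$ blocks that fits $G$. Then $A=M+M^*-2I$ is a $D$-block weighted adjacency matrix of $G$. For $x\in\ker M$ we have $x^*Ax=-2x^*x$, so $A$ is negative definite on $\ker M$. Hence
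\[
 \rank M\ge n_{\ge0}(A)\ge2^{-5m}nD .
\]
This bounds the two Haemers bounds, the orthogonal rank and the projective rank. The quantum chromatic number is at least the projective rank \cite{MR}.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Theorem~\ref{thm:KW} uses the unweighted ratio bound, whereas Theorem~\ref{thm:intro} uses weights. This cannot be avoided. Suppose that the ordinary adjacency matrix of a regular graph $G$ has ratio bound $n^{o(1)}$. Then $\alpha(G)$ and $|\lmin|$ are both $n^{o(1)}$, and these bounds pass to induced subgraphs. Jin, Milojevi\'c, Tomon and Zhang \cite{JMTZ} proved that a graph with large average degree $\Delta$ and $|\lmin|\le\Delta^\gamma$ contains a clique of size $\Delta^{1-O(\gamma)}$. Together with Tur\'an's theorem, this lets us greedily cover $G$ by $n^{o(1)}$ cliques. Hence $n_{\ge0}(G)\le\chi(\overline G)=n^{o(1)}$.

Our results determine the exponent in Question~\ref{qu:main}, but not the lower-order term.

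\begin{question}
Can $n_{\ge0}(G)/\vartheta(G)$ be as large as $n/(\log n)^{O(1)}$?
\end{question}

It would also be interesting to know how small $\vartheta(G)$ can be in Theorem~\ref{thm:intro}(ii). The term $(\log\log n)^2$ comes only from the number of maps in Lemma~\ref{lem:extractor}. If that lemma held with $t=d^{O(1)}$, then the same proof would give $\vartheta(G)\le(\log n)^{O(1/\varepsilon)}$. A constant bound is out of reach of our weights. Indeed, the complement of $G(\pi,e)$ is a union of $t$ bipartite graphs, so $n_{\ge0}(G(\pi,e))\le2^t$, and $t$ must therefore grow with $n$.

\begin{question}
Are there constants $C,\delta>0$ and arbitrarily large $n$-vertex graphs $G$ with $\vartheta(G)\le C$ and $n_{\ge0}(G)\ge n^\delta$?
\end{question}

Haviv \cite{Hav} proved that the answer is yes if the inertia bound is replaced by minrank over a fixed prime field.

\end{document}
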